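\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Tri}{Tri}

\begin{document}

\title{Conformally invariant trilinear forms from one recurrence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clerc and \O rsted constructed a meromorphic family of invariant trilinear forms for the spherical principal series of $SO_0(1,n)$, located its poles, and proved uniqueness off the poles. We give a short proof of their theorem for all $n\geq 3$. The values of any invariant form on the monomials in the squared distances between three points of the sphere obey a two-term recurrence relation. This relation gives uniqueness directly. It also evaluates the defining integral on these monomials, and the analytic continuation then follows from the maximum principle.
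\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{2020 Mathematics Subject Classification: 22E45, 43A85}}

\section*{Introduction}

The work of Bernstein and Reznikov \cite{br} on automorphic coefficients drew attention to invariant trilinear forms on principal series. For the conformal group $G=SO_0(1,n)$ of the sphere $S=S^{n-1}$, and three spherical principal series realized on $\mathcal C^\infty(S)$, Clerc and \O rsted \cite{co} proved the following.

\smallskip
$i)$ An explicit integral over $S\times S\times S$ defines an invariant trilinear form when the three parameters lie in an explicit open subset of $\mathbb C^3$.

$ii)$ This form continues meromorphically to $\mathbb C^3$, with simple poles along four families of planes. It becomes entire after division by four Gamma factors.

$iii)$ Off these planes, it is nonzero and spans the space of continuous invariant trilinear forms.
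\smallskip

The existing proofs study distributions near the singular $G$-orbits in $S\times S\times S$. In \cite{co}, statement $ii)$ rests on a general continuation theorem for complex powers together with a local analysis of the poles, and $iii)$ rests on Bruhat's theory. Beckmann and Clerc \cite[Section 2]{bc} have a more elementary route to the continuation in the flat picture, through polar coordinates and Gelfand--Shilov regularization near each singular set. Clerc \cite{c1,c2} determined the multiplicities at the poles for $n\geq4$, starting from a refinement of Bruhat's theory.

Here $i)$, $ii)$ and $iii)$ are all deduced from one identity, formula \eqref{rec} below, which comes from differentiating the action of $G$ on linear functions. We need no orbit decomposition, charts, partitions of unity or regularized integrals, and no structure theory of distributions supported on a submanifold. Besides textbook analysis and the kernel theorem, we use three classical facts: the first fundamental theorem of invariant theory, the expansion in spherical harmonics, and Stirling's formula. They are stated in the appendix.

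Section 1 fixes the notation. Section 2 establishes the recurrence, evaluates the integral on the constant function, and proves $i)$ and $ii)$ (Theorems \ref{conv} and \ref{mero}). Section 3 proves $iii)$ (Theorem \ref{uniq}). The multiplicities at the poles are not part of the theorem of \cite{co}, and we do not treat them.

The closest earlier work is \cite[Section 3]{c1}. There Clerc observes that a rotation-invariant distribution is determined by its values on the monomials in the squared distances. He computes these values for the family already constructed, in order to find its zeros. What we add is that a recurrence holds for \emph{every} invariant form, and that the values on monomials suffice to \emph{construct} the continuation. Shifting the parameters through multiplication by a squared distance also underlies the Bernstein--Sato identity of \cite{bc}. Recurrences on $K$-finite vectors were used for $\mathfrak{gl}_2$ by Loke \cite{lo}. Frahm and \O rsted \cite{fo} used them for symmetry breaking operators, with polynomial growth as the criterion for continuity. The integral of Proposition \ref{value} was evaluated by other methods in \cite{br} (for $n=2$), \cite{d} and \cite{ckop}.

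\section{Conformal covariance on three copies of the sphere}

Throughout, $n\geq3$, $\rho=\frac{n-1}{2}$, $\mathbb N=\{0,1,2,\dots\}$, and $S$ is the unit sphere of $\mathbb R^n$. The action of $G=SO_0(1,n)$ on $S$ and the conformal factor $\kappa>0$ are defined by
\[
g\,(1,x)=\kappa(g,x)^{-1}\,\big(1,g(x)\big),\qquad g\in G,\ x\in S .
\]
The Lorentz product of $(1,x)$ and $(1,y)$ is $\frac12|x-y|^2$. Hence
\begin{equation}\label{cov}
|g(x)-g(y)|^2=\kappa(g,x)\,\kappa(g,y)\,|x-y|^2 ,
\end{equation}
and the Jacobian of $g$ at $x$ is $\kappa(g,x)^{2\rho}$. The subgroup $K=SO(n)$ acts by rotations, with $\kappa=1$. The spherical principal series acts on $\mathcal C^\infty(S)$ by
\[
\pi_\lambda(g)f(x)=\kappa(g^{-1},x)^{\rho+\lambda}f\big(g^{-1}(x)\big),\qquad\lambda\in\mathbb C .
\]

We replace a triple $(\lambda_1,\lambda_2,\lambda_3)$ by the triple $t=(t_1,t_2,t_3)$ given by
\[
t_j=\tfrac12(\alpha_j+\rho),\qquad \alpha_j=\lambda_1+\lambda_2+\lambda_3-2\lambda_j ,
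\]
where $\alpha_1,\alpha_2,\alpha_3$ are the parameters of \cite{co}. We also put
\[
t_0=t_1+t_2+t_3-\rho,\qquad c_1=t_2+t_3,\quad c_2=t_3+t_1,\quad c_3=t_1+t_2 .
\]
Thus $t_0=\frac12(\alpha_1+\alpha_2+\alpha_3+\rho)$ and $c_j=\rho+\lambda_j$.

Let $X=S\times S\times S$. The tensor product of the $\pi_{\lambda_j}$ acts on $\mathcal C^\infty(X)$ by
\[
\Pi_t(g)f(x)=f\big(g^{-1}(x)\big)\prod_{j=1}^3\kappa(g^{-1},x_j)^{c_j},\qquad x=(x_1,x_2,x_3).
\]
Let $\Tri(t)$ be the space of distributions on $X$ invariant under $\Pi_t$. By the kernel theorem, it is the space of continuous trilinear forms invariant under $(\pi_{\lambda_1},\pi_{\lambda_2},\pi_{\lambda_3})$. The functions
\[
u_1=\tfrac14|x_2-x_3|^2,\qquad u_2=\tfrac14|x_3-x_1|^2,\qquad u_3=\tfrac14|x_1-x_2|^2
\]
map $X$ into $[0,1]$. For $a\in\mathbb N^3$, write $u^a=u_1^{a_1}u_2^{a_2}u_3^{a_3}$ and $|a|=a_1+a_2+a_3$. For $v\in\mathbb R^n$, set
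\[
L_vf=\sum_{j=1}^3\Big(\big\langle v-\langle v,x_j\rangle x_j,\nabla_{x_j}f\big\rangle-c_j\langle v,x_j\rangle f\Big).
\]

\begin{lemma}\label{basic}
Let $T\in\Tri(t)$. Then

$i)$ $u^aT\in\Tri(t+a)$ for all $a\in\mathbb N^3$;

$ii)$ $T(L_vf)=0$ for all $v\in\mathbb R^n$ and $f\in\mathcal C^\infty(X)$.
\end{lemma}

\begin{proof}
By \eqref{cov}, $\Pi_t(g)(u^af)=u^a\,\Pi_{t+a}(g)f$, which gives $i)$. For $ii)$, let $g_s=\exp s\left(\begin{smallmatrix}0&v^\top\\ v&0\end{smallmatrix}\right)$. To first order in $s$, for $y\in S$, we have $g_s(1,y)=(1+s\langle v,y\rangle,\,y+sv)$. So, to the same order,
\[
\kappa(g_s,y)=1-s\langle v,y\rangle,\qquad g_s(y)=y+s\big(v-\langle v,y\rangle y\big).
\]
Therefore $L_vf$ is the derivative of $\Pi_t(g_s^{-1})f$ at $s=0$.
\end{proof}

\section{Construction of the invariant form}

\subsection{The integral}

Let $dx$ be the product of the rotation-invariant probability measures on the three factors of $X$. Put
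\[
k_t=u_1^{t_1-\rho}\,u_2^{t_2-\rho}\,u_3^{t_3-\rho},\qquad \mathcal K_t(f)=\int_Xk_t(x)f(x)\,dx .
\]
The form considered in \cite{co} is $\mathrm{vol}(S)^3\,4^{t_0-2\rho}\,\mathcal K_t$. This factor is entire and never zero, so it affects none of our statements. By \eqref{cov},
\[
k_t\big(g(x)\big)\prod_{j=1}^3\kappa(g,x_j)^{2\rho}=k_t(x)\prod_{j=1}^3\kappa(g,x_j)^{c_j}.
\]
A change of variables therefore shows that $\mathcal K_t\in\Tri(t)$ whenever $k_t$ is integrable. This holds in particular on
\[
\Omega=\{t\in\mathbb C^3:\ \Re t_j>\rho\ \text{ for } j=1,2,3\},
\]
where $|k_t|\leq1$. On $\Omega$, the function $\mathcal K_t(f)$ is holomorphic in $t$ and satisfies
\begin{equation}\label{trivial}
|\mathcal K_t(f)|\leq\|f\|:=\sup_X|f| .
\end{equation}

\subsection{The recurrence relation}

When $n=3$, write $D=\det(x_1,x_2,x_3)$.

\begin{proposition}\label{recurrence}
Let $t\in\mathbb C^3$ and $T\in\Tri(t)$. Then
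\begin{equation}\label{rec}
t_0\,t_1\,T(1)=c_2\,c_3\,T(u_1),
\end{equation}
and likewise after a cyclic permutation of $1,2,3$. If $n=3$, then also $t_1T(D)=0$.
\end{proposition}

\begin{proof}
Let $(e_i)$ be an orthonormal basis of $\mathbb R^n$. We have $\langle x_1,x_2\rangle=1-2u_3$, $\langle x_1,x_3\rangle=1-2u_2$ and $c_1+c_2+c_3=2t_0+2\rho$. Hence
\[
\sum_{i=1}^nL_{e_i}\langle e_i,x_1\rangle=(n-1)-\sum_{j=1}^3c_j\langle x_j,x_1\rangle=2\,(c_2u_3+c_3u_2-t_0).
\]
By Lemma \ref{basic} $ii)$ and symmetry, $T$ vanishes on the three functions
\[
h_1=c_2u_3+c_3u_2-t_0,\quad h_2=c_3u_1+c_1u_3-t_0,\quad h_3=c_1u_2+c_2u_1-t_0 .
\]
Since $c_2+c_3-c_1=2t_1$, we have $c_2h_2+c_3h_3-c_1h_1=2(c_2c_3u_1-t_0t_1)$. This proves \eqref{rec}.

For $n=3$,
\[
\sum_{i=1}^3L_{e_i}\det(e_i,x_2,x_3)=-\det(x_2+x_3,x_2,x_3)-\sum_{j=1}^3c_j\det(x_j,x_2,x_3)=-c_1D .
\]
By symmetry, $c_jT(D)=0$ for $j=1,2,3$, and hence $t_1T(D)=0$.
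\end{proof}

\subsection{The value on the constant function, and integrability}

Define
\[
\gamma(t)=C\;\frac{\Gamma(t_0)\Gamma(t_1)\Gamma(t_2)\Gamma(t_3)}{\Gamma(c_1)\Gamma(c_2)\Gamma(c_3)},\qquad C=\frac{\Gamma(2\rho)^2}{\Gamma(\rho)^3}.
\]
This function is holomorphic and has no zero on $\Omega$. The next proof follows a familiar pattern: a difference equation, as in Aomoto's treatment of the Selberg integral \cite{a}, then Wielandt's argument for characterizing $\Gamma$ (see \cite{r}).

\begin{proposition}\label{value}
For $t\in\Omega$ we have $\mathcal K_t(1)=\gamma(t)$. Consequently $\mathcal K_t(u^a)=\gamma(t+a)$ for all $a\in\mathbb N^3$.
\end{proposition}

\begin{proof}
Put $I(t)=\mathcal K_t(1)$, so that $\mathcal K_t(u^a)=I(t+a)$. Fix $t_2$ and $t_3$. By \eqref{rec}, increasing $t_1$ by $1$ multiplies $I$ by $t_0t_1/(c_2c_3)$, and it does the same to $\gamma$. So $I/\gamma$ extends to an entire function of $t_1$ with period $1$. On the strip $\rho+1\leq\Re t_1\leq\rho+2$ we have $|I|\leq1$. Since $t_0+t_1-c_2-c_3=-\rho$, Stirling's formula (A.3) gives $|\gamma|\asymp(1+|\Im t_1|)^{-\rho}$ there. Thus $I/\gamma$ is a polynomial in $t_1$, and being periodic it is constant.

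The same holds for $t_2$ and $t_3$, so $I/\gamma$ is constant on $\Omega$. Both $I$ and $\gamma$ tend to $1$ as $t\to(\rho,\rho,\rho)$.
\end{proof}

Write $\mathbf 1=(1,1,1)$.

\begin{theorem}\label{conv}
The kernel $k_t$ is integrable if and only if $\Re t_j>0$ for $j=0,1,2,3$. Equivalently, $\Re\alpha_j>-\rho$ for $j=1,2,3$ and $\Re(\alpha_1+\alpha_2+\alpha_3)>-\rho$.
\end{theorem}

\begin{proof}
As $|k_t|=k_{\Re t}$, we may take $t$ real. Suppose that $t_0,\dots,t_3>0$. We use Landau's argument for Laplace transforms of positive measures. The function $\varphi(z)=\gamma(t+z\mathbf 1)$ is holomorphic on a half-plane $\Re z>-\varepsilon$, so its Taylor series at $z=\rho$ converges at $z=0$. Near $z=\rho$ it equals $\int k_t\,w^z\,dx$, where $w=u_1u_2u_3\leq1$. By monotone convergence,
\[
\int_Xk_t\,dx=\sum_{l\geq0}\int_Xk_t\,w^\rho\,\frac{(-\rho\log w)^l}{l!}\,dx=\sum_{l\geq0}\frac{(-\rho)^l}{l!}\,\varphi^{(l)}(\rho)=\gamma(t)<\infty .
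\]

Conversely, suppose that $k_t$ is integrable. Since $u_j\leq1$, the formula just proved gives $\gamma(s)\leq\int k_t\,dx$ for all real $s\geq t$ (coordinatewise) with $s_0,\dots,s_3>0$. If $t_1\leq0$, fix $s_2,s_3$ large and let $s_1\downarrow0$; the cases $t_2\leq 0$ and $t_3\leq0$ are symmetric. If $t_1,t_2,t_3>0\geq t_0$, take $s=t+z\mathbf 1$ and let $z\downarrow-t_0/3$. In each case $\gamma(s)\to\infty$, a contradiction.
\end{proof}

The domain of integrability is open and convex. By dominated convergence, $\mathcal K_t(f)$ is holomorphic on it. So any continuation from $\Omega$ agrees with the integral on this whole domain.

\subsection{Analytic continuation}

For $t\in\Omega$, set
\[
\widetilde{\mathcal K}_t=\frac{\mathcal K_t}{\Gamma(t_0)\Gamma(t_1)\Gamma(t_2)\Gamma(t_3)} .
\]

\begin{theorem}\label{mero}
The map $t\mapsto\widetilde{\mathcal K}_t$ extends to an entire function with values in $\mathcal D'(X)$, and $\widetilde{\mathcal K}_t\in\Tri(t)$ for all $t\in\mathbb C^3$. Consequently $\mathcal K_t$ extends meromorphically to $\mathbb C^3$. Its poles are simple and lie exactly along the planes $t_j=-k$ $(0\leq j\leq3,\ k\in\mathbb N)$, that is,
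\[
\alpha_j=-\rho-2k\quad(j=1,2,3),\qquad\alpha_1+\alpha_2+\alpha_3=-\rho-2k .
\]
\end{theorem}

We first treat polynomial test functions. Let $\mathcal P_N$ be the space of restrictions to $X$ of polynomials of degree at most $N$ on $(\mathbb R^n)^3$. Write $(c)_N=c(c+1)\cdots(c+N-1)$. The following lemma carries the bound \eqref{trivial} out of $\Omega$, at the cost of a power of $N$. Its device, reflecting the zeros of a majorant across a line, is the one behind S.~Bernstein's polynomial inequalities and the estimates for M\"untz polynomials (compare \cite{n}).

\begin{lemma}\label{growth}
For $f\in\mathcal P_N$, the function $t\mapsto\widetilde{\mathcal K}_t(f)$ extends to an entire function. Let $B\subset\mathbb C^3$ be compact, and let $m\in\mathbb N$ satisfy $B+m\mathbf 1\subset\Omega$. Then there is a constant $A$, independent of $N$ and $f$, such that
\[
|\widetilde{\mathcal K}_t(f)|\leq A\,(1+N)^{12m}\,\|f\|\qquad(t\in B).
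\]
\end{lemma}

\begin{proof}
By (A.1), the average of $f$ over $O(n)$ has the form $\sum_{|a|\leq N}b_au^a$. The kernel $k_t$ is $O(n)$-invariant, so Proposition \ref{value} gives, for $t\in\Omega$,
\[
\frac{\mathcal K_t(f)}{\gamma(t)}=\sum_{|a|\leq N}b_a\,(t_0)_{|a|}\prod_{j=1}^3\frac{(t_j)_{a_j}}{(c_j)_{|a|-a_j}}=\frac{P(t)}{(c_1)_N(c_2)_N(c_3)_N}.
\]
In each term, the numerator and the denominator both have degree $2|a|$. Hence $P$ is a polynomial of degree at most $3N$. It follows that
\begin{equation}\label{entire}
\widetilde{\mathcal K}_t(f)=\frac{C\,P(t)}{\Gamma(c_1+N)\Gamma(c_2+N)\Gamma(c_3+N)},
\end{equation}
which is entire.

Now fix $t\in B$, and consider the line $z=m+iy$, $y\in\mathbb R$, on which $t+z\mathbf 1\in\Omega$. Apply (A.3) to the seven Gamma factors of $\gamma(t+z\mathbf 1)$. The exponentials cancel because $3+1+1+1=2+2+2$. Since $t_0+t_1+t_2+t_3-c_1-c_2-c_3=-\rho$, what remains is
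\[
|\gamma(t+z\mathbf 1)|\asymp(1+|y|)^{-\rho-1/2}=(1+|y|)^{-n/2},
\]
uniformly for $t\in B$. Together with \eqref{trivial}, this gives a constant $A_0$, depending only on $n$, $B$ and $m$, such that
\[
|P(t+z\mathbf 1)|\leq A_0\,\|f\|\,|m+1-z|^n\prod_{j=1}^3\big|(c_j+2z)_N\big|\qquad(\Re z=m).
\]
On this line the complex conjugate of $c_j+2z$ is $\overline{c_j}+4m-2z$. So the right-hand side equals $A_0\|f\|\,|Q(z)|$, where
\[
Q(z)=(m+1-z)^n\prod_{j=1}^3\big(\overline{c_j}+4m-2z\big)_N .
\]
The polynomial $Q$ has degree $3N+n$. It has no zero in the half-plane $\Re z\leq m$, because $\Re c_j+2m>0$. Thus $P(t+z\mathbf 1)/Q(z)$ is holomorphic on this half-plane and tends to $0$ at infinity. The maximum principle, applied at $z=0$, gives
\[
|P(t)|\leq A_0\,\|f\|\,(m+1)^n\prod_{j=1}^3\big|(c_j+4m)_N\big| .
\]
Insert this in \eqref{entire}, and use
\[
\frac{(c_j+4m)_N}{\Gamma(c_j+N)}=\frac{(c_j+N)_{4m}}{\Gamma(c_j+4m)}=O\big((1+N)^{4m}\big),
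\]
which holds uniformly for $t\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mero}]
Expand $f\in\mathcal C^\infty(X)$ as $f=\sum_Nf_N$ with $f_N\in\mathcal P_N$, as in (A.2). By Lemma \ref{growth}, the series
\[
\sum_{N\geq0}\widetilde{\mathcal K}_t(f_N)
\]
converges uniformly for $t$ in any compact set $B$. Its sum is bounded there by $A\sum_N(1+N)^{12m}\|f_N\|$, which is a continuous seminorm of $f$. So the sum is entire in $t$ and is a distribution in $f$. On $\Omega$ it equals $\widetilde{\mathcal K}_t(f)$, by \eqref{trivial}. This is the required extension.

For fixed $g$ and $f$, the map $t\mapsto\Pi_t(g)f$ is holomorphic with values in $\mathcal C^\infty(X)$. In view of the locally uniform bound just obtained, the function $\widetilde{\mathcal K}_t(\Pi_t(g)f-f)$ is entire. It vanishes on $\Omega$, hence everywhere, so $\widetilde{\mathcal K}_t\in\Tri(t)$.

Finally, $\mathcal K_t=\Gamma(t_0)\Gamma(t_1)\Gamma(t_2)\Gamma(t_3)\,\widetilde{\mathcal K}_t$ has at most simple poles along the stated planes. Each plane does occur, because $\mathcal K_t(1)=\gamma(t)$ and no $c_j$ is constant on any of them.
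\end{proof}

\section{Uniqueness off the poles}

\begin{theorem}\label{uniq}
Assume that $t_j\notin-\mathbb N$ for $j=0,1,2,3$; that is, none of $\alpha_1$, $\alpha_2$, $\alpha_3$, $\alpha_1+\alpha_2+\alpha_3$ lies in $-\rho-2\mathbb N$. Then $\mathcal K_t\neq0$ and $\Tri(t)=\mathbb C\,\mathcal K_t$.
\end{theorem}

\begin{proof}
Choose $b\in\mathbb N^3$ with $t+b\in\Omega$. By Proposition \ref{value} and analytic continuation, $\mathcal K_t(u^b)=\gamma(t+b)\neq0$. It therefore suffices to show that any $T\in\Tri(t)$ with $T(u^b)=0$ is zero.

For $a\in\mathbb N^3$, apply Proposition \ref{recurrence} to $u^aT\in\Tri(t+a)$. This gives
\[
(t_0+|a|)(t_1+a_1)\;T(u^a)=(c_2+a_3+a_1)(c_3+a_1+a_2)\;T(u_1u^a),
\]
together with its cyclic permutations.

If $a\geq b$ coordinatewise, both factors of the right-hand coefficient have positive real part. In that range, $T(u^a)=0$ implies $T(u_ju^a)=0$ for each $j$. Hence $T(u^a)=0$ for all $a\geq b$.

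By hypothesis, the left-hand coefficient never vanishes. So for every $a$ and $j$, $T(u_ju^a)=0$ implies $T(u^a)=0$. Descending from $a+b$ to $a$, we get $T(u^a)=0$ for all $a\in\mathbb N^3$.

If $n=3$, the same proposition gives $(t_1+a_1)\,T(u^aD)=0$, so also $T(u^aD)=0$.

By (A.1), $T$ vanishes on all $K$-invariant polynomial functions. Being $K$-invariant, it vanishes on all polynomial functions, by averaging. These are dense in $\mathcal C^\infty(X)$ by (A.2), so $T=0$.
\end{proof}

\noindent
{\bf Remark 1.} We have $\widetilde{\mathcal K}_t(1)=C/\big(\Gamma(c_1)\Gamma(c_2)\Gamma(c_3)\big)$. With Theorem \ref{uniq}, this recovers the non-vanishing criterion of \cite{co}: $\widetilde{\mathcal K}_t$ can be zero only if $t$ is a pole and some $\lambda_j$ lies in $-\rho-\mathbb N$.

\medskip
\noindent
{\bf Remark 2.} For $n=2$, the statements and proofs hold unchanged once $K$ is replaced by $O(2)$, and $G$ by the group generated by $SO_0(1,2)$ and $O(2)$. The need to enlarge the group in this case is noted in \cite{co}.

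\section*{Appendix: three classical facts}

\subsection*{A.1 Invariant polynomials}

By the first fundamental theorem \cite[Chapter II]{w}, the $O(n)$-invariant polynomials in three vectors of $\mathbb R^n$ are the polynomials in the inner products $\langle x_i,x_j\rangle$. For $n\geq4$, the group $SO(n)$ has the same invariants. For $n=3$, its invariants are the sums $p+Dq$, with $p$ and $q$ invariant under $O(3)$.

On $X$, the inner products are $1$ and the $1-2u_j$. So the $O(n)$-average of an element of $\mathcal P_N$ is a combination of the $u^a$ with $|a|\leq N/2$. The $K$-invariant polynomial functions on $X$ are spanned by the $u^a$, together with the $u^aD$ when $n=3$.

\subsection*{A.2 Spherical harmonics}

Let $\mathcal H_k$ be the space of spherical harmonics of degree $k$ on $S$ (see \cite[Chapter IV]{sw}). For $f\in\mathcal C^\infty(X)$, let $f_N\in\mathcal P_N$ be the orthogonal projection of $f$ on the sum of the spaces $\mathcal H_{k_1}\otimes\mathcal H_{k_2}\otimes\mathcal H_{k_3}$ with $k_1+k_2+k_3=N$. Then $f=\sum_Nf_N$ in $\mathcal C^\infty(X)$, and for every $r$ the sum $\sum_N(1+N)^r\|f_N\|$ is a continuous seminorm on $\mathcal C^\infty(X)$. Both facts follow from Sobolev's inequality, since the eigenvalues of $1-\Delta_X$ on these spaces are comparable to $(1+N)^2$.

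\subsection*{A.3 Stirling's formula}

Fix $k>0$. For $\zeta$ in a compact subset of the half-plane $\Re\zeta>0$ and $y\in\mathbb R$,
\[
|\Gamma(\zeta+iky)|\asymp(1+|y|)^{\Re\zeta-1/2}\,e^{-\pi k|y|/2}.
\]
The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants.

\end{document}
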